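\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.6cm,right=3.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\op}{\mathrm{op}}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Scott}{\sigma\mathrm{Filt}}
\newcommand{\uu}{{\Uparrow}}
\newcommand{\dd}{{\Downarrow}}
\newcommand{\sSh}{\operatorname{s-Sh}^{A}_{\Omega}(L,\cat{C})}
\DeclareMathOperator{\RegEpi}{RegEpi}
\DeclareMathOperator{\Equiv}{Equiv}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
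\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Germs and Soft Sheaf Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Abbadini and Reggio, extending one of Gehrke and van Gool, classifies the soft sheaf representations of an object $A$ of a suitable regular category over a stably continuous lattice $L$. They correspond to the maps from the Scott-open filters on $L$ to pairwise commuting quotients of $A$ that preserve finite infima and all suprema.

We give a short, self-contained proof of this theorem in its full generality. It rests on a criterion for a morphism of presheaves to be invertible on germs. Applied to $L$, the criterion shows that the two directions of the correspondence are mutually inverse. Applied to $L\times L$, it shows that the gluing axiom can be tested on germs.
\end{abstract}

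\maketitle

\section{Introduction}

The method of representing an algebra by the global sections of a sheaf comes from ring theory, see e.g.\ \cite{Pierce}. It was carried over to universal algebra in the 1970s \cite{Comer,Wolf}, where the gluing of sections turned out to be governed by the commutation of congruences. Gehrke and van Gool \cite{GG} made this link exact: the \emph{soft} sheaf representations of an algebra over a stably compact space are classified by frame homomorphisms with values in pairwise commuting congruences. Abbadini and Reggio \cite[Theorem~6.31]{AR} then replaced the algebra with an object $A$ of a bicomplete regular category in which directed colimits commute with finite limits, and the space with a stably continuous lattice $L$, not necessarily distributive.

In this note we give a simpler proof of the latter result, stated below as Theorem~\ref{t:main}. It matches a soft sheaf representation $F$ with a family $H$ of quotients of $A$, indexed by the Scott-open filters $k$ on $L$. In our treatment the two determine each other by the formulas
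\[
A/H(k)=\colim_{x\in k}F(x),
\qquad
F(x)=\lim_{y\ll x}A/H(\uu y),
\]
where $A/H(k)$ is the codomain of $H(k)$ and $\uu y=\{z\in L\mid y\ll z\}$. We think of the colimit as the object of \emph{germs} of $F$ at $k$.

Most of the work in \cite{AR} goes into comparing $F$ with its germs. Both are Kan extended to a poset containing the principal and the Scott-open filters. The fixed objects of the resulting adjunction are determined by a series of arguments with cones and cocones, using the domain structure of the poset of Scott-open filters. The gluing axiom is then transported separately in each direction, one of which needs Wilker's condition.

We replace all of these steps with Lemma~\ref{l:key}. It says that a morphism of presheaves is invertible on germs exactly when it becomes invertible after taking the limits $\lim_{y\ll x}$, because either condition amounts to having a diagonal in the naturality square of each pair $y\ll x$. That the two formulas above are mutually inverse is then formal. For gluing, the idea is to regard all the arrows
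\[
F(x\vee y)\to F(x)\times_{F(x\wedge y)}F(y)
\]
as a \emph{single} morphism of presheaves on $L\times L$. By the same lemma, its invertibility can be tested on germs, so one computation yields both directions. The remaining part of the proof, on quotients, is done directly with kernel pairs and requires no results on pushouts.

Several ingredients are known. The passage through sheaves on compact sets, or $\K$-sheaves, is the strategy of \cite{AR} and is modelled on \cite[\S7.3.4]{Lurie}; see \cite{Lehner} for a recent $\infty$-categorical account over stably locally compact spaces. Lemma~\ref{l:crt} is essentially due to Burgess and Caicedo \cite{BC}, cf.\ also \cite[\S5]{CKP}, and Proposition~\ref{p:quotients} is \cite[Theorem~3.11]{AR}. Lemma~\ref{l:diagonal} is a form of Morita's lemma from shape theory \cite[Chapter~II, \S2]{MS}. Lemma~\ref{l:key} and the proof of Proposition~\ref{p:equivalence} adapt an idea from the theory of persistence modules, where upper and lower semicontinuous modules are identified by disregarding ``ephemeral'' ones; see \cite{CCS} for the real line and \cite{HH} for continuous posets. That $\uu y$ is a Scott-open filter is a familiar feature of stable continuity, see e.g.\ \cite{Marques}. Our contribution is the reduction of the theorem to Lemma~\ref{l:key}, and in particular the treatment of gluing. All the results just listed are proved below, and only textbook facts are quoted.

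\subsection*{Outline}
Section~\ref{s:regular} treats quotients in a regular category, and Section~\ref{s:K} determines when a diagram of quotients is a $\K$-sheaf. Section~\ref{s:lattices} collects what we need about stably continuous lattices. Germs are studied in Section~\ref{s:germs}, and the main theorem is deduced in Section~\ref{s:soft}.

\subsection*{Notation and terminology}
Preorders are regarded as categories, and directed sets are non-empty. A \emph{presheaf} on a poset $P$ is a functor $P^\op\to\cat{C}$. For a functor $X$ on a poset, or on its opposite, $X_{i,j}\colon X(i)\to X(j)$ is the image of the arrow $i\to j$. An object is \emph{subterminal} if its arrow to the terminal object $\1$ is monic. The \emph{comparison arrow} of a commutative square is the arrow from its initial vertex to the pullback of the rest. We use the following two facts about a diagram $X$ on a directed poset $J$, and their duals.
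\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $I$ is directed and $u\colon I\to J$ is monotone with cofinal image, then the canonical arrow $\colim X\circ u\to\colim X$ is invertible \cite[\S IX.3]{MacLane}.
\item\label{C2} If $J$ is a directed union of directed subsets $J_s$, then $\colim_J X\cong\colim_s\colim_{J_s}X$. Indeed, a cocone on $J$ is a compatible family of cocones on the $J_s$.
\end{enumerate}

\section{Preliminaries on Regular Categories}\label{s:regular}

In this section and the next, $A$ is an object of a \emph{regular} category $\cat{C}$. That is, $\cat{C}$ has finite limits, every arrow factors as a regular epimorphism followed by a monomorphism (its \emph{image}), and regular epimorphisms are stable under pullback.

\subsection{Quotients and kernel pairs}
Let $\RegEpi A$ be the preorder of regular epimorphisms with domain $A$, where $f\leq g$ if $g$ factors through $f$. Its least elements are the isomorphisms. Taking codomains gives a functor $\gamma\colon\RegEpi A\to\cat{C}$. The kernel pair of an arrow $c$ with domain $A$ is a subobject $\ker c$ of $A\times A$. Subobjects of this form are the \emph{effective equivalence relations} on $A$. The following facts are standard \cite[Chapter~2]{Borceux}.
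\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Images are stable under pullback. Regular epimorphisms are closed under composition and binary products, and if $u\circ v$ is one then so is $u$. A monic regular epimorphism is invertible.
\item\label{R2} A regular epimorphism $e$ is the coequaliser of its kernel pair. Thus, an arrow $c$ factors through $e$ if and only if $\ker e\leq\ker c$.
\end{enumerate}
An arrow has the same kernel pair as the regular epimorphism in its factorisation. So, by \ref{R2}, $\ker$ is an equivalence from $\RegEpi A$ to the poset of effective equivalence relations on $A$. In the latter, finite infima are intersections, as $\ker\langle f,g\rangle=\ker f\cap\ker g$ and $\ker(A\to\1)=A\times A$. It also follows that:
\begin{enumerate}[label=(R\arabic*),start=3]
\item\label{R3} If $e$ is a regular epimorphism, then $m$ is monic if and only if $\ker(m\circ e)=\ker e$.
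\end{enumerate}
For the non-trivial direction, equality of the kernel pairs makes $e$ isomorphic to the regular epimorphism in the factorisation of $m\circ e$, and hence $m$ to the monomorphism.

\subsection{Commuting quotients}
The composite $R\circ S$ of two relations on $A$ is the image of the arrow
\[
\{(a,b,c)\mid (a,b)\in R,\ (b,c)\in S\}\to A\times A,\qquad (a,b,c)\mapsto(a,c),
\]
whose domain is the evident pullback.

\begin{definition}
Two elements $f,g$ of $\RegEpi A$ \emph{ker-commute} if $\ker f\circ\ker g$ equals $\ker g\circ\ker f$ and is an effective equivalence relation.
\end{definition}

The next lemma is a version of the Chinese remainder theorem.

\begin{lemma}\label{l:crt}
Let $e,f,g,h\in\RegEpi A$ have codomains $E,B,C,D$, respectively, and suppose that $e\leq f\leq h$ and $e\leq g\leq h$. The induced square
\[\begin{tikzcd}
E \arrow{r}\arrow{d} & B \arrow{d}\\
C \arrow{r} & D
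\end{tikzcd}\]
is a pullback if and only if $f$ and $g$ ker-commute, $e$ is their infimum and $h$ is their supremum.
\end{lemma}

\begin{proof}
Regard $P=B\times_D C$ as a subobject of $B\times C$, and let $m\colon E\to P$ be the comparison arrow. Then $m\circ e$ is the corestriction of $\langle f,g\rangle$ to $P$. By \ref{R3}, $m$ is monic if and only if $\ker e=\ker f\cap\ker g$, i.e.\ $e$ is an infimum of $f$ and $g$.

By \ref{R1}, $m$ is a regular epimorphism if and only if the image of $\langle f,g\rangle$ is $P$. We compare these two subobjects after pulling back along $f\times g\colon A\times A\to B\times C$. As $f\times g$ is a regular epimorphism, each subobject is the image of its pullback, so nothing is lost. Now $P$ pulls back to $\ker h$, while $\langle f,g\rangle$ pulls back to the arrow whose image defines $\ker f\circ\ker g$. Hence $m$ is a regular epimorphism if and only if
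\begin{equation}\label{e:composite}
\ker f\circ\ker g=\ker h.
\end{equation}

If \eqref{e:composite} holds, passing to opposite relations gives $\ker g\circ\ker f=\ker h$, so $f$ and $g$ ker-commute. And whenever $f$ and $g$ ker-commute, $\ker f\circ\ker g$ is the least effective equivalence relation containing $\ker f$ and $\ker g$. So \eqref{e:composite} says precisely that $f$ and $g$ ker-commute and have supremum $h$.
\end{proof}

\section{\texorpdfstring{$\K$}{K}-sheaves of Quotients}\label{s:K}

Fix a complete lattice $Q$.

\begin{definition}
A functor $G\colon Q\to\cat{C}$ is a \emph{$\K$-sheaf} (over $Q^\op$) if:
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} its value at the greatest element of $Q$ is subterminal;
\item\label{K2} the comparison arrow $G(k\wedge l)\to G(k)\times_{G(k\vee l)}G(l)$ is invertible for all $k,l\in Q$;
\item\label{K3} it preserves directed colimits.
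\end{enumerate}
\end{definition}

\begin{proposition}\label{p:quotients}
Let $H\colon Q\to\RegEpi A$ be monotone. Then $\gamma H$ is a $\K$-sheaf if and only if $H$ preserves finite infima and non-empty suprema and its values pairwise ker-commute.
\end{proposition}

\begin{proof}
Write $G=\gamma H$. By \ref{R3}, $G(k)$ is subterminal if and only if $\ker H(k)=A\times A$. So \ref{K1} says that $H$ preserves the greatest element. By Lemma~\ref{l:crt}, \ref{K2} says that $H$ preserves binary infima and suprema and has pairwise ker-commuting values. It remains to see that \ref{K3} says that $H$ preserves directed suprema.

Let $D\subseteq Q$ be directed, with supremum $k$. For a cocone $(c_l\colon G(l)\to Z)_{l\in D}$, the arrow $c=c_l\circ H(l)$ does not depend on $l$. By \ref{R2}, this identifies the cocones with the arrows $c\colon A\to Z$ such that $\ker H(l)\leq\ker c$ for all $l\in D$. The cocone factors through $G(k)$, necessarily uniquely, if and only if $\ker H(k)\leq\ker c$. Thus $G(k)$ is the colimit exactly when $H(k)$ is the supremum.
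\end{proof}

\section{Stably Continuous Lattices}\label{s:lattices}

In a complete lattice $L$, write $y\ll x$ if every directed set whose supremum is above $x$ has an element above $y$. Put
\[
\dd x=\{y\mid y\ll x\},\qquad \uu y=\{x\mid y\ll x\}.
\]
The set $\dd x$ is always directed. The lattice $L$ is \emph{continuous} if $x=\bigvee\dd x$ for all $x$. In that case binary meets preserve directed suprema, and $\ll$ \emph{interpolates}: if $y\ll x$, then $y\ll z\ll x$ for some $z$ \cite[\S I-1]{Gierz}. A continuous lattice is \emph{stably continuous} if each $\uu y$ contains $\top$ and is closed under binary meets. From now on, $L$ is a stably continuous lattice.

A \emph{filter} on $L$ is an up-set closed under finite meets. It is \emph{Scott-open} if it meets every directed set whose supremum it contains. We write $\Scott(L)$ for the set of Scott-open filters, ordered by inclusion.

\begin{lemma}\label{l:filters}
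The following statements hold:
\begin{enumerate}[label=(\alph*)]
\item\label{round} A filter $k$ is Scott-open if and only if for each $x\in k$ there is $y\in k$ with $y\ll x$.
\item\label{basic} Each $\uu y$ is a Scott-open filter. Each $k\in\Scott(L)$ is the directed union of the $\uu y$ with $y\in k$, and $\dd\bigvee D=\bigcup_{x\in D}\dd x$ for each directed $D\subseteq L$.
\item\label{lattice} $\Scott(L)$ is a complete lattice with least element $\{\top\}$ and greatest element $L$. Directed suprema are unions, and
\[
k\wedge l=\{x\vee y\mid x\in k,\ y\in l\},\qquad
k\vee l={\uparrow}\{x\wedge y\mid x\in k,\ y\in l\}.
\]
\item\label{product} $L\times L$ is stably continuous, and its Scott-open filters are the sets $k\times l$ with $k,l\in\Scott(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~\ref{round} follows from $x=\bigvee\dd x$ and the definition of $\ll$. By stability $\uu y$ is a filter, and by interpolation it is Scott-open; the latter is also the last claim in \ref{basic}. The middle claim restates \ref{round}. For \ref{lattice}, note that $\{\top\}=\uu\top$, and that the two displayed sets are the intersection of $k$ and $l$ and the filter that they generate. Both are Scott-open by \ref{round}, since $x'\ll x$ and $y'\ll y$ imply $x'\vee y'\ll x\vee y$ and, by stability, $x'\wedge y'\ll x\wedge y$. For \ref{product}, $\ll$ is computed componentwise in $L\times L$, and a filter on $L\times L$ is the product of its projections.
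\end{proof}

In particular, we have a monotone map $\uu\colon L^\op\to\Scott(L)$.

\section{Germs of \texorpdfstring{$\Omega$}{Omega}-sheaves}\label{s:germs}

In this section $\cat{C}$ is any complete category with directed colimits.

\begin{definition}
A presheaf $F\colon L^\op\to\cat{C}$ is an \emph{$\Omega$-sheaf} if:
\begin{enumerate}[label=($\Omega$\arabic*)]
\item\label{O1} $F(\bot)$ is subterminal;
\item\label{O2} the comparison arrow $F(x\vee y)\to F(x)\times_{F(x\wedge y)}F(y)$ is invertible for all $x,y\in L$;
\item\label{O3} it preserves codirected limits, i.e.\ it sends directed suprema in $L$ to limits in $\cat{C}$.
\end{enumerate}
\end{definition}

To an arbitrary presheaf $F$ on $L$ we attach, functorially in $F$, its functor of \emph{germs} $F^+\colon\Scott(L)\to\cat{C}$ and a presheaf $F^-$ on $L$:
\[
F^+(k)=\colim_{x\in k}F(x),\qquad F^-(x)=\lim_{y\ll x}F(y).
\]
By \ref{C2} and Lemma~\ref{l:filters}\ref{basic},\ref{lattice}, $F^+$ always satisfies \ref{K3} and $F^-$ always satisfies \ref{O3}. The restriction arrows of $F$ induce natural transformations
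\[
F^+\circ\uu\xrightarrow{\ \epsilon\ }F\xrightarrow{\ \eta\ }F^-,
\]
and $\eta$ is invertible if $F$ satisfies \ref{O3}.

\subsection{Diagonals}
Given a natural transformation $\alpha\colon X\Rightarrow Y$ and an arrow $i\to j$ of the indexing poset, a \emph{diagonal} for $\alpha$ at $i\to j$ is an arrow $d\colon Y(i)\to X(j)$ such that
\[
d\circ\alpha_i=X_{i,j}\qquad\text{and}\qquad\alpha_j\circ d=Y_{i,j}.
\]

\begin{lemma}\label{l:diagonal}
Let $\alpha\colon X\Rightarrow Y$ be a morphism of directed diagrams. If every index is the source of an arrow at which $\alpha$ has a diagonal, then $\colim\alpha$ is invertible. Dually, for codirected diagrams, if every index is the target of such an arrow then $\lim\alpha$ is invertible.
\end{lemma}

\begin{proof}
Choose a diagonal $d_i\colon Y(i)\to X(i')$ for each $i$. We show that each cocone $u$ on $X$ is of the form $v\circ\alpha$ for exactly one cocone $v$ on $Y$. Put $v_i=u_{i'}\circ d_i$, so that $v_i\circ\alpha_i=u_i$. If $n\geq i'$ and $w$ is any arrow with $w\circ\alpha_n=u_n$, then
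\[
w\circ Y_{i,n}=w\circ Y_{i',n}\circ\alpha_{i'}\circ d_i=u_n\circ X_{i',n}\circ d_i=v_i.
\]
Taking $w=v_n$ gives $v_i=v_n\circ Y_{i,n}$ for all large $n$, so $v$ is a cocone by directedness. Taking for $w$ the $n$th leg of any other solution gives uniqueness.
\end{proof}

\begin{lemma}\label{l:key}
For a morphism $\alpha\colon E\Rightarrow F$ of presheaves on $L$, the following are equivalent:
\begin{enumerate}
\item\label{plus} $\alpha^+$ is invertible.
\item\label{diag} $\alpha$ has a diagonal $F(x)\to E(y)$ whenever $y\ll x$.
\item\label{minus} $\alpha^-$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y\ll x$, the naturality square of $\alpha$ decomposes in two ways:
\[
\begin{tikzcd}[column sep=1.6em]
E(x)\arrow{r}\arrow{d}{\alpha_x} & E^+(\uu y)\arrow{r}\arrow{d}{\alpha^+} & E(y)\arrow{d}{\alpha_y}\\
F(x)\arrow{r} & F^+(\uu y)\arrow{r} & F(y)
\end{tikzcd}
\qquad
\begin{tikzcd}[column sep=1.6em]
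E(x)\arrow{r}\arrow{d}{\alpha_x} & E^-(x)\arrow{r}\arrow{d}{\alpha^-} & E(y)\arrow{d}{\alpha_y}\\
F(x)\arrow{r} & F^-(x)\arrow{r} & F(y)
\end{tikzcd}
\]
An inverse to either middle arrow yields a diagonal, so \eqref{plus} and \eqref{minus} each imply \eqref{diag}. Conversely, assume \eqref{diag}. The hypothesis of Lemma~\ref{l:diagonal} holds on each Scott-open filter by Lemma~\ref{l:filters}\ref{round}, and its dual holds on each $\dd x$ by interpolation. This gives \eqref{plus} and \eqref{minus}.
\end{proof}

\subsection{Comparing a presheaf with its germs}

\begin{proposition}\label{p:equivalence}
The functor $F\mapsto F^+$ is an equivalence from the category of presheaves on $L$ satisfying \ref{O3} to the category of functors $\Scott(L)\to\cat{C}$ satisfying \ref{K3}. A quasi-inverse is $G\mapsto(G\circ\uu)^-$.
\end{proposition}

\begin{proof}
For any presheaf $F$ and any $y\ll x$, the injection $F(x)\to F^+(\uu y)$ is a diagonal for $\epsilon$, and the projection $F^-(x)\to F(y)$ is a diagonal for $\eta$. So $\epsilon^-$ and $\eta^+$ are invertible by Lemma~\ref{l:key}. If $F$ satisfies \ref{O3} and $G$ satisfies \ref{K3}, we obtain natural isomorphisms
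\[
(F^+\circ\uu)^-\cong F^-\cong F
\qquad\text{and}\qquad
((G\circ\uu)^-)^+\cong(G\circ\uu)^+\cong G.
\]
The last one is $\colim_{y\in k}G(\uu y)\cong G(k)$, which holds by Lemma~\ref{l:filters}\ref{basic} and \ref{C1}.
\end{proof}

\begin{proposition}\label{p:gluing}
Suppose that directed colimits commute with finite limits in $\cat{C}$, and let $F$ be a presheaf satisfying \ref{O3}. Then $F$ is an $\Omega$-sheaf if and only if $F^+$ is a $\K$-sheaf.
\end{proposition}

\begin{proof}
As $F^+(L)\cong F(\bot)$, conditions \ref{O1} and \ref{K1} agree. It remains to compare \ref{O2} with \ref{K2}. Consider the left-hand square below as a square of presheaves on $L\times L$, in the variable $(x,y)$, and let $\chi$ be its comparison arrow.
\[
\begin{tikzcd}
F(x\vee y)\arrow{r}\arrow{d} & F(x)\arrow{d}\\
F(y)\arrow{r} & F(x\wedge y)
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
F^+(k\wedge l)\arrow{r}\arrow{d} & F^+(k)\arrow{d}\\
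F^+(l)\arrow{r} & F^+(k\vee l)
\end{tikzcd}
\]
Its four vertices satisfy \ref{O3}, since $\vee$, $\wedge$ and the projections preserve directed suprema. So does the codomain of $\chi$, since limits commute with pullbacks. Hence $\chi\cong\chi^-$, and Lemma~\ref{l:key} for the lattice $L\times L$ shows that $\chi$ is invertible if and only if $\chi^+$ is.

Now take germs at a Scott-open filter $k\times l$. By Lemma~\ref{l:filters}\ref{lattice}, the maps $\vee$, $\wedge$ and the two projections send $k\times l$ onto coinitial subsets of $k\wedge l$, $k\vee l$, $k$ and $l$, respectively. By \ref{C1}, the colimit of the left-hand square over $k\times l$ is therefore the right-hand square. As directed colimits commute with pullbacks, $\chi^+_{k\times l}$ is the comparison arrow of the latter. Thus $\chi^+$ is invertible if and only if $F^+$ satisfies \ref{K2}.
\end{proof}

\section{Soft Sheaf Representations}\label{s:soft}

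\begin{definition}
An $\Omega$-sheaf $F$ is \emph{soft} if the injection $F(\top)\to F^+(k)$ is a regular epimorphism for every $k\in\Scott(L)$. A \emph{soft $\Omega$-sheaf representation} of an object $A$ is a soft $\Omega$-sheaf $F$ together with an isomorphism $\phi\colon A\to F(\top)$. These form a category $\sSh$, whose morphisms $(F,\phi)\to(F',\phi')$ are the natural transformations $\alpha\colon F\Rightarrow F'$ with $\alpha_\top\circ\phi=\phi'$.
\end{definition}

We now reach the theorem of Abbadini and Reggio. Their statement assumes all colimits in $\cat{C}$; only directed ones are needed here.

\begin{theorem}\label{t:main}
Let $L$ be a stably continuous lattice, and let $A$ be an object of a complete regular category $\cat{C}$ in which directed colimits exist and commute with finite limits. Let $\cat{M}$ be the pointwise preordered class of maps $\Scott(L)\to\RegEpi A$ that preserve finite infima and arbitrary suprema and whose values pairwise ker-commute. Then there is an equivalence of categories
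\[
\sSh\simeq\cat{M},
\]
sending $(F,\phi)$ to the map $H_F\colon k\mapsto\big(A\xrightarrow{\phi}F(\top)\to F^+(k)\big)$.
\end{theorem}

\begin{proof}
Write $0=\{\top\}$ for the least element of $\Scott(L)$, and identify $F^+(0)$ with $F(\top)$. Then $H_F(k)=F^+_{0,k}\circ\phi$. By softness, $H_F$ is a monotone map into $\RegEpi A$, and $\gamma H_F=F^+$ is a $\K$-sheaf by Proposition~\ref{p:gluing}. Since $H_F(0)=\phi$ is invertible, $H_F$ preserves the empty supremum. So $H_F\in\cat{M}$ by Proposition~\ref{p:quotients}.

An arrow $H_F\to H_{F'}$ in $\cat{M}$ is the same as a natural transformation $\beta\colon F^+\Rightarrow (F')^+$ with $\beta_k\circ H_F(k)=H_{F'}(k)$ for all $k$. By naturality, these equations all follow from the case $k=0$, which reads $\beta_0\circ\phi=\phi'$. By Proposition~\ref{p:equivalence}, $\alpha\mapsto\alpha^+$ is a bijection from the morphisms $(F,\phi)\to(F',\phi')$ to such transformations $\beta$. We thus have a fully faithful functor.

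Finally, let $H\in\cat{M}$. Then $\gamma H$ is a $\K$-sheaf by Proposition~\ref{p:quotients}. By Propositions~\ref{p:equivalence} and~\ref{p:gluing}, $F=(\gamma H\circ\uu)^-$ is an $\Omega$-sheaf and there is an isomorphism $\beta\colon\gamma H\cong F^+$. The arrow $\phi=\beta_0\circ H(0)$ is invertible because $H$ preserves the empty supremum. Moreover, $F^+_{0,k}\circ\phi=\beta_k\circ H(k)$ is a regular epimorphism for each $k$. Hence $(F,\phi)$ is a soft representation of $A$ and $H_F\cong H$.
\end{proof}

A regular category is \emph{Barr-exact} if all its equivalence relations are effective. In that case $\ker$ is an equivalence from $\RegEpi A$ to the poset $\Equiv A$ of equivalence relations on $A$, and two quotients ker-commute as soon as their kernel pairs commute. This gives \cite[Corollary~6.32]{AR}:

\begin{corollary}
In Theorem~\ref{t:main}, suppose that $\cat{C}$ is Barr-exact. Then the poset of isomorphism classes of soft $\Omega$-sheaf representations of $A$ over $L$ is isomorphic to the poset of maps $\Scott(L)\to\Equiv A$ that preserve finite infima and arbitrary suprema and whose values pairwise commute.
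\end{corollary}

\begin{remark}
The commutation of directed colimits with finite limits was used only in Proposition~\ref{p:gluing}, and one implication there holds without it. Let $(x',y')\ll(x,y)$, and put $k=\uu x'$ and $l=\uu y'$. In the proof of that proposition, the restriction from the left-hand square at $(x,y)$ to the one at $(x',y')$ factors through the right-hand square. If the latter is a pullback, $\chi$ therefore has a diagonal. So, by Lemma~\ref{l:key}, \ref{K2} for $F^+$ implies \ref{O2} for $F$. Consequently, the last paragraph of the proof of Theorem~\ref{t:main} still produces a soft representation from each $H\in\cat{M}$. This is the form of the result that is applied to compact ordered spaces in \cite[\S7.1]{AR}.
\end{remark}

\end{document}
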